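\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\us}{\underline{s}}
\newcommand{\ux}{\underline{x}}
\newcommand{\DHJ}{\mathrm{DHJ}}
\DeclareMathOperator{\val}{val}

\title{An Affine Verifier for Parallel Repetition\\
and the Density Hales-Jewett Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of H\k{a}z{\l}a, Holenstein and Rao that turns a set
$S \subseteq [r]^n$ without combinatorial lines, $r \ge 3$, into an $r$-prover
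game of value less than one whose $n$-fold repetition has value at least the
density of $S$.

We give a simpler proof with the same parameters, using a different game.
Our verifier neither tests for a partition nor compares the answers with each
other. She evaluates one formula which, for any fixed strategy, is an affine
function of her question. The $r$ strings that she may look up in $S$ are
therefore collinear by construction.
\end{abstract}

\section{Introduction}

\subsection{Multi-prover games}

An \emph{$r$-prover game} $\cG$ is specified by a finite \emph{question set}
$\oQ$ of $r$-tuples, finite \emph{answer alphabets} $A^{(1)}, \ldots, A^{(r)}$
and an acceptance rule. A verifier draws $(q^{(1)}, \ldots, q^{(r)}) \in \oQ$
uniformly. Prover $j$ sees only $q^{(j)}$ and replies with an element of
$A^{(j)}$, after which the verifier applies the rule to all the questions and
answers.

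A \emph{strategy} assigns to each prover a function from his questions to his
answers. The \emph{value} $\val(\cG)$ is the largest acceptance probability
achieved by a strategy, and $\cG$ is \emph{trivial} if some strategy always wins.

\subsection{Parallel repetition}

In the repeated game $\cG^n$ the verifier runs $n$ independent copies of $\cG$
at once, and the provers need to win every copy. Each prover sees all $n$ of
his questions before he answers any of them. Write $\omega_{\oQ}(n)$ for the
largest value of $\cG^n$ among non-trivial games $\cG$ with question set $\oQ$.
Upper bounds on this quantity are known as \emph{forbidden subgraph bounds}
\cite{FV02,HHR16}.

\paragraph{Background}
For a fixed non-trivial game with two provers, $\val(\cG^n)$ decays
exponentially by the theorem of Raz \cite{Raz98}. The rate in that theorem
depends on the answer alphabets, whereas a forbidden subgraph bound has to
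hold for all alphabets simultaneously. We refer to \cite{Mit25} for a recent
account of such bounds and of their links with extremal combinatorics.

\subsection{Density Hales-Jewett theorem}

\begin{definition}[Combinatorial line]
Let $\Sigma$ be a finite alphabet. A \emph{combinatorial line} in $\Sigma^n$ is
a set
\begin{align*}
\left\{ (f_1(a), \ldots, f_n(a)) : a \in \Sigma \right\} \; ,
\end{align*}
where each $f_i: \Sigma \to \Sigma$ is a constant or the identity, and at least
one $f_i$ is the identity.
\end{definition}

The identity coordinates are the wildcards of the line. Let
$[r] := \{1, \ldots, r\}$, let $\mu(S) := |S|/r^n$ for $S \subseteq [r]^n$, and
let $\omega_r^{\DHJ}(n)$ be the largest $\mu(S)$ for a set $S$ containing no
combinatorial line. The density Hales-Jewett theorem \cite{FK91,Pol12} asserts
that $\omega_r^{\DHJ}(n) \to 0$ for each $r$. Verbitsky \cite{Ver96} brought it
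to bear on games by proving that
\begin{align}
\label{eq:verbitsky}
\omega_{\oQ}(n) \le \omega_r^{\DHJ}(n)
\qquad \text{whenever } |\oQ| = r \; .
\end{align}

\subsection{Our result --- a simpler reduction from DHJ to PR}

H\k{a}z{\l}a, Holenstein and Rao showed that \eqref{eq:verbitsky} is tight for
the following question set.

\begin{definition}
The $r$-prover question set $\oQ_r$ consists of the $r$ unit vectors in
$\{0,1\}^r$. The prover who is asked $1$ is called \emph{special}.
\end{definition}

The purpose of this note is to give a new proof of their main theorem.

\begin{theorem}[\cite{HHR16}]
\label{thm:main}
Suppose that $r \ge 3$, $n \ge 1$, and that $S \subseteq [r]^n$ contains no
combinatorial line. Then some $r$-prover game $\cG_S$ with question set $\oQ_r$
and answer alphabets $A^{(j)} = 2^{[n]} \times [n]$ satisfies:
\begin{itemize}
  \item $\val(\cG_S) \le 1 - 1/r$.
  \item $\val(\cG_S^n) \ge \mu(S)$.
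\end{itemize}
\end{theorem}

Applied to a largest such $S$, the theorem gives
$\omega_r^{\DHJ}(n) \le \omega_{\oQ_r}(n)$, and by \eqref{eq:verbitsky} the two
quantities are equal.

Our idea is to treat the letters as numbers, and to let the verifier compute a
string in which the answer of prover $j$ has coefficient $j-a$, where $a$ is the
special prover. The only answer that changes with $a$ is then multiplied by
zero, and so the string moves along a straight line as $a$ varies. The proof is
in Section~\ref{sec:proof}. It uses no outside results.

\subsection{Comparison with earlier proofs}

We know of two earlier proofs, both given in \cite{HHR16} and both about the
same game. In the first one, the provers present a partition of $[n]$ and a
common coordinate, and a combinatorial line is assembled from the verifier's
four consistency and membership checks. The second one combines the universal
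game of Feige and Verbitsky \cite{FV02} with a classification of the
homomorphisms of $\oQ_r$. Mittal \cite{Mit25} works out this second route
through a universal game for any number of provers. The partition argument also
underlies Shraibman's description of $\omega_r^{\DHJ}(n)$ in terms of
number-on-the-forehead communication \cite{Shr17}. Section~\ref{sec:connection}
lists the steps that our verifier makes unnecessary.

Several of our ingredients are borrowed. The strategy for the repeated game, in
which a prover reveals all his questions and the index of the current copy,
comes from \cite{FV02,HHR16}. The coefficients $j-a$ are the standard device for
deducing Szemer\'edi's theorem from a removal lemma \cite{RS78,FR02}. Games on
$\oQ_3$ that ignore the special prover and let just one prover name a coordinate
appear, for the purpose of upper bounds, in \cite{GMRZ22}, which builds on
\cite{GHMRZ22}. Our contribution is the observation that those coefficients,
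over an alphabet with no mirror symmetry, can replace the consistency checks.

\section{Preliminaries}
\label{sec:preliminaries}

As in \cite{HHR16}, provers are indexed by superscripts and strings of length
$n$ are underlined.

Fix $r \ge 3$. From now on we give the last letter, and also the last prover,
the name $r+1$ instead of $r$. Thus letters and provers are both indexed by
\begin{align*}
\Sigma := \{1, 2, \ldots, r-1, r+1\} \; .
\end{align*}
This renaming has no effect on combinatorial lines or on $\mu$. Its purpose is
to break the mirror symmetry of $[r]$:

\begin{claim}
\label{cl:affine}
An affine function $f: \mathbb{R} \to \mathbb{R}$ with
$f(\Sigma) \subseteq \Sigma$ is a constant or the identity.
\end{claim}

\begin{proof}
A non-constant $f$ permutes $\Sigma$ monotonically, so it fixes or swaps the
endpoints $1$ and $r+1$. If it fixes them, it is the identity. If it swaps them,
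then $f(a) = r+2-a$, which sends $2 \in \Sigma$ to $r \notin \Sigma$.
\end{proof}

\section{Affine Verification Yields Combinatorial Lines}
\label{sec:proof}

Let $S \subseteq \Sigma^n$. In the game $\cG_S$ the verifier picks the special
prover $a \in \Sigma$ uniformly, and each prover $j$ replies with a pair
$(T^{(j)}, z^{(j)}) \in 2^{[n]} \times [n]$. She computes the string
$\us \in \mathbb{Z}^n$ given by
\begin{align}
\label{eq:string}
s_i := a + \sum_{j \,:\, i \in T^{(j)}} (j - a) \; ,
\end{align}
and accepts if and only if $\us \in S$ and $s_{z^{(1)}} = a$.

\begin{claim}
\label{cl:single}
If some strategy always wins $\cG_S$, then $S$ contains a combinatorial line.
\end{claim}

\begin{proof}
Let $(T^{(j)}, z^{(j)})$ be the answer of prover $j$ to question $0$ in such a
strategy. Only the special prover is asked anything else, and his set has no
effect on \eqref{eq:string}, because his terms are $a - a = 0$. So for every
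$a \in \Sigma$ the verifier's string is given by \eqref{eq:string} with these
same sets $T^{(j)}$. That is, it equals $(f_1(a), \ldots, f_n(a))$ for fixed
affine functions $f_1, \ldots, f_n$.

All $r$ of these strings lie in $S$, so by Claim~\ref{cl:affine} each $f_i$ is
a constant or the identity. Moreover, $f_{z^{(1)}}(a) = a$ for the $r-1 \ge 2$
letters $a \ne 1$, so $f_{z^{(1)}}$ is the identity. Hence the strings form a
combinatorial line.
\end{proof}

\begin{claim}
\label{cl:repeated}
$\val(\cG_S^n) \ge \mu(S)$.
\end{claim}

\begin{proof}
Let $x_k$ be the special prover in copy $k$, so that $\ux$ is uniform in
$\Sigma^n$. Prover $j$ knows $T^{(j)} := \{i : x_i = j\}$ from his questions,
and he answers $(T^{(j)}, k)$ in copy $k$. In that copy $a = x_k$ and
\eqref{eq:string} reads $s_i = a + (x_i - a) = x_i$. Thus $\us = \ux$ and
$s_k = a$, and every copy is won whenever $\ux \in S$.
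\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{cl:single}, every strategy for $\cG_S$ loses on one of the $r$
equally likely question tuples, which gives $\val(\cG_S) \le 1-1/r$. The other
bound is Claim~\ref{cl:repeated}.
\end{proof}

\subsection{Connection to the partition game in
\texorpdfstring{\cite{HHR16}}{[HHR16]}}
\label{sec:connection}

The verifier of \cite{HHR16} demands that the sets $T^{(j)}$ partition $[n]$,
that all the coordinates $z^{(j)}$ have a common value $z$, that
$z \in T^{(a)}$, and that the string encoded by the partition lie in $S$. To get
a line from a perfect strategy for that game, one shows in turn that:
\begin{enumerate}
\item All $2r$ answers in the strategy carry the same coordinate $z$.
\item The sets given on question $0$ are pairwise disjoint, and so prescribe
  letters consistently.
\item None of these sets contains $z$, so there is a wildcard.
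\item The set given by a special prover is the complement of the others, so the
  accepted strings are the points of the line.
\end{enumerate}
Our proof has no need for the first step, since only one coordinate is ever
read, or for the last, since the special prover's set cancels. It reads off the
wildcard directly from the test $s_{z^{(1)}} = a$. The only auxiliary fact left
is Claim~\ref{cl:affine}, which takes the place of the second step and involves
no sets or strategies.

Nothing is lost in the process. When the sets do form a partition,
\eqref{eq:string} is exactly the string that they encode, and so our verifier
accepts whenever the verifier of \cite{HHR16} does. Consequently,
Claim~\ref{cl:single} also shows that their game is non-trivial when $S$ has no
combinatorial line.

\begin{remark}
Since $z^{(j)}$ is ignored for $j \ne 1$, Theorem~\ref{thm:main} remains true
with the smaller alphabets $A^{(j)} = 2^{[n]}$ for all provers but the first.
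\end{remark}

\begin{remark}
The renaming in Section~\ref{sec:preliminaries} cannot be skipped. Over the
alphabet $\{1,2,3\}$ with $n = 2$, the constant answers
$T^{(1)} = T^{(3)} = \{2\}$, $T^{(2)} = \emptyset$, $z^{(1)} = 1$ produce
$\us = (a, 4-a)$. They always win for $S = \{13, 22, 31\}$, which is a geometric
line in the sense of \cite{Pol10}, but not a combinatorial one. This also
explains the hypothesis $r \ge 3$, since every set of two numbers has a mirror
symmetry.
\end{remark}

\end{document}
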